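\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sI}{\mathbf I}
\newcommand{\df}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\eb}{\varepsilon_{\mathtt b}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of partial regularity in nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 31C45}
\keywords{Nonlocal elliptic systems, partial regularity, potential estimates}

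\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Filippis, Mingione \& Nowak that solutions to quasilinear nonlocal systems of order $2s$ are H\"older continuous outside a closed set of Hausdorff dimension less than $n-2s$. Their sharp results for rough data and coefficients, including those on the gradient, follow as well. Excess decay comes from testing the system with a truncated Riesz potential. The dimension bound comes from testing it with the high frequencies of the solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Partial regularity, local and nonlocal}
The purpose of this paper is to prove the partial regularity theorems of De Filippis, Mingione \& Nowak \cite{DMN} by elementary means. Their background is the theory of local systems $-\operatorname{div}(A(x,u)Du)=0$. The examples of De Giorgi \cite{DG} and Giusti \& Miranda \cite{GM1} show that weak solutions can be discontinuous. For uniformly continuous coefficients, Giusti \& Miranda \cite{GM2} and Morrey \cite{Mo} proved H\"older continuity near every point where the mean oscillation of $u$ tends to zero. Gehring's lemma then brings the dimension of the remaining set below $n-2$; see \cite{Gi}. The theory thus has two parts, an $\eps$-regularity theorem and a self-improvement of the energy space. We give a direct proof of each in the nonlocal case.

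Let $n\ge2$, $N\ge1$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be bounded and open. Write
\[
\df w(x,y):=w(x)-w(y),\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+2s}},
\]
and let $L^1_{2s}$ be the space of maps $w\colon\R^n\to\R^N$ with $\int|w|(1+|x|)^{-n-2s}dx<\infty$.

\begin{definition}
A map $u\in W^{s,2}_{\loc}(\Omega;\R^N)\cap L^1_{2s}$ is a \emph{weak solution} if
\begin{equation}\label{eq}
\iint_{\R^{2n}}\langle a(x,y,u(x),u(y))\,\df u,\df\varphi\rangle\,d\mu=\int_\Omega\langle f,\varphi\rangle\,dx
\end{equation}
for all $\varphi\in W^{s,2}(\R^n;\R^N)$ with compact support in $\Omega$.
\end{definition}

The standing assumptions are those of \cite{DMN}. The Carath\'eodory field $a\colon\R^{2n}\times\R^{2N}\to\R^{N\times N}$ satisfies
\begin{equation}\label{ass}
\begin{cases}
\ \langle a(x,y,v,w)\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2,\qquad |a(x,y,v,w)|\le\Lambda,\\
\ a(x,y,v,w)=a(y,x,w,v),\\
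\ |a(x,y,v,w)-a(x,y,v',w')|\le\Lambda\,\omega(|v-v'|+|w-w'|)
\end{cases}
\end{equation}
for all arguments. Here $\Lambda\ge1$, and $\omega\colon[0,\infty)\to[0,1]$ is a modulus of continuity: it is continuous, concave, non-decreasing and zero at zero. The datum $f$ is extended by zero outside $\Omega$, and
\begin{equation}\label{assf}
f\in L^\chi(\R^n;\R^N),\qquad \frac{2n}{n+2s}<\chi<\frac n{2s}.
\end{equation}
We put $\data:=(n,N,s,\Lambda,\chi)$, denote by $(w)_{x,r}$ the average of $w$ on $B_r(x)$, and set
\[
\osc(x,r):=\big(|u-(u)_{x,r}|^2\big)_{x,r}^{1/2},\qquad
\Omega_0:=\{x\in\Omega:\ \lim_{r\to0}\osc(x,r)=0\}.
\]
The model result of \cite{DMN} is the following.

\begin{theorem}[Model case]\label{t0}
Let $u$ be a weak solution under \eqref{ass}, with $a$ uniformly continuous on $\R^{2n}\times\R^{2N}$ and $f\in L^\infty$. Then $\Omega_0$ is open, $u\in C^{0,\beta}_{\loc}(\Omega_0;\R^N)$ for every $\beta<\min\{1,2s\}$, and
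\[
\dim_{\mathcal H}(\Omega\setminus\Omega_0)\le n-2s-\gamma\qquad\text{for some }\gamma=\gamma(\data)\in(0,n-2s).
\]
\end{theorem}

\section{Results}

Theorem \ref{t0} is a special case of a family of results in \cite[Section 2]{DMN}, which we also prove. From now on $u$ is a weak solution and \eqref{ass}--\eqref{assf} hold. We measure the size of a map at a given scale by
\[
\sS(w;x,r):=\bigg[(|w|^2)_{x,r}+\Big(r^{2s}\int_{\R^n\setminus B_r(x)}\frac{|w(y)|}{|y-x|^{n+2s}}\,dy\Big)^2\bigg]^{1/2}.
\]
The nonlocal excess and the size of the datum are
\[
\sE(x,r):=\sS(u-(u)_{x,r};x,r),\qquad \sF(x,r):=r^{2s}(|f|^\chi)_{x,r}^{1/\chi}.
\]
The potentials called $\mathbf I^f_{2s,\chi}$ and $\mathbf I^f_{2s-1,\chi}$ in \cite{DMN} are
\[
\sI_0(x,r):=\int_0^r\sF(x,\lambda)\,\frac{d\lambda}\lambda,\qquad
\sI_1(x,r):=\int_0^r\sF(x,\lambda)\,\frac{d\lambda}{\lambda^2}.
\]
We write $\mathcal M^d=L^{d,\infty}$ for the Marcinkiewicz space.

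\begin{definition}
The field $a$ is \emph{$\delta$-vanishing in} $B_\rho(x)$ if, for all $r\le\rho$ and $v,w\in\R^N$, the mean deviation of $a(\cdot,\cdot,v,w)$ from its average on $B_r(x)\times B_r(x)$ is at most $\delta$. It is \emph{$(\delta,r_a)$-BMO} if it is $\delta$-vanishing in every ball contained in $\Omega$ of radius at most $r_a$.
\end{definition}

\subsection{Oscillation and potential estimates for $u$}

\begin{theorem}[Regular set and partial regularity]\label{t1}
Let $0<\beta<\min\{1,2s\}$. There are $\delta\in(0,1)$ and $R\ge2$ depending on $\data,\beta$, and $\eb\in(0,1)$ depending also on $\omega$, with the following property. Suppose that $a$ is $(\delta,r_a)$-BMO and that, for some $r_f>0$,
\begin{equation}\label{fsmall}
\sF(x,r)\le\eb\qquad\text{whenever }B_r(x)\Subset\Omega,\ r\le r_f.
\end{equation}
Put $\rho_{\mathtt b}:=\min\{r_a/R,r_f,1\}$ and
\[
\Omega_u:=\{x\in\Omega:\ \sE(x,\rho)<\eb\text{ for some }\rho<\rho_{\mathtt b}\text{ with }B_{R\rho}(x)\Subset\Omega\}.
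\]
Then $\Omega_u$ is open, it contains $\Omega_0$, and $\dim_{\mathcal H}(\Omega\setminus\Omega_u)\le n-2s-\gamma$ with $\gamma=\gamma(\data)\in(0,n-2s)$. Moreover:
\begin{itemize}
\item[(i)] $u\in\mathrm{BMO}_{\loc}(\Omega_u)$.
\item[(ii)] If $\sF(\cdot,r)\to0$ uniformly in $\Omega$ as $r\to0$, then $\sE(\cdot,r)\to0$ locally uniformly in $\Omega_u$. In particular $u\in\mathrm{VMO}_{\loc}(\Omega_u)$ and $\Omega_u=\Omega_0$.
\item[(iii)] If $\sI_0(\cdot,r)\to0$ uniformly in $\Omega$, then $u$ is continuous in $\Omega_u$.
\item[(iv)] If $r^{-\beta}\sF(x,r)$ is bounded for $x\in\Omega$ and $r\le1$, then $u\in C^{0,\beta}_{\loc}(\Omega_u)$. For each $x_0\in\Omega_u$ there are radii $0<\bar r\le\rho/8$ such that $B_{\bar r}(x_0)\subset\Omega_u$ and
\begin{equation}\label{holder}
[u]_{C^{0,\beta}(B_{\bar r}(x_0))}\le c\rho^{-\beta}\sE(x_0,\rho)+c\sup_{x\in B_{\bar r}(x_0),\ r\le\rho/2}r^{-\beta}\sF(x,r),
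\end{equation}
where $c=c(\data,\beta)$. This applies when $f\in\mathcal M^{n/(2s-\beta)}$, and the supremum is then at most $c\|f\|_{\mathcal M^{n/(2s-\beta)}(B_\rho(x_0))}$.
\end{itemize}
\end{theorem}

Each of the hypotheses in (ii)--(iv) implies \eqref{fsmall} for a suitable $r_f$; see \eqref{Fint} below. In (i)--(iii) one can take $\beta=s$, so that the thresholds depend only on $\data$ and $\omega$.

\begin{theorem}[Precise representative]\label{t2}
Let $\delta,R,\eb$ correspond to $\beta=s$. Suppose that
\begin{equation}\label{small}
a\text{ is $\delta$-vanishing in }B_{R\rho}(x)\subset\Omega,\qquad \sE(x,\rho)<\eb,\qquad \sup_{r\le\rho}\sF(x,r)\le\eb,
\end{equation}
and that $\sI_0(x,\rho)<\infty$. Then $u(x):=\lim_{r\to0}(u)_{x,r}$ exists, and with $c=c(\data)$
\[
|u(x)-(u)_{x,r}|\le c\,\sE(x,r)+c\,\sI_0(x,r)\qquad\text{for all }r\le\rho.
\]
\end{theorem}

\subsection{Oscillation and potential estimates for the gradient}
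Here $s>1/2$ and $\omega(r)=\min\{r^\alpha,1\}$ with $0<\alpha<2s-1$. We also assume that, for a modulus of continuity $\omega_\star$,
\begin{equation}\label{assx}
|a(y,z,v,w)-a(x,x,v,w)|\le\Lambda\omega_\star(r)\qquad\text{for }y,z\in B_r(x)\Subset\Omega,\ v,w\in\R^N.
\end{equation}

\begin{theorem}[Partial gradient regularity]\label{t3}
Under these assumptions, let $\int_0^1\omega_\star(r)\,dr/r<\infty$ and $\sup_\Omega\sI_1(\cdot,1)<\infty$. Then Theorem \ref{t1} applies with $\beta=1/2$, and the corresponding set $\Omega_u$ has these properties:
\begin{itemize}
\item[(i)] $u\in C^{0,1}_{\loc}(\Omega_u)$.
\item[(ii)] If $\sI_1(\cdot,r)\to0$ uniformly in $\Omega$, then $Du$ is continuous in $\Omega_u$.
\item[(iii)] If $\omega_\star(r)\le cr^\alpha$ and $f\in\mathcal M^{n/(2s-1-\alpha)}$, then $u\in C^{1,\alpha}_{\loc}(\Omega_u)$.
\end{itemize}
\end{theorem}

The condition on $f$ in (ii), and the one in (iii), each imply $\sup_\Omega\sI_1(\cdot,1)<\infty$.

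\subsection{Technical approach}
The proof in \cite{DMN} compares $u$ with the solution of a Dirichlet problem through an $s$-harmonic approximation lemma. That lemma rests on a H\"older truncation and on the fractional Gehring theory of \cite{KMS}, extended up to the boundary. Constant coefficient systems are treated by iterated differences and Besov embeddings, and the gradient requires a separate comparison argument.

We use none of these tools. We regard \eqref{eq} as a linear system with measurable coefficients and test it in three ways.
\begin{itemize}
\item Testing with a cut-off of the solution gives the Caccioppoli inequality (Lemma \ref{cacc}).
\item Testing with the frequencies above $M$ bounds the energy above $M$ by a weighted energy concentrated near $M$. One integration in $M$ gives higher differentiability (Proposition \ref{high}). This is needed only for the dimension bound.
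\item A constant coefficient operator is a matrix times $(-\Delta)^s$. Testing with a truncated Riesz potential therefore produces an \emph{explicit} regular map close to the solution (Proposition \ref{key}). This gives excess decay of order zero and of order one together.
\end{itemize}
The proof of Theorems \ref{t0}, \ref{t1} and \ref{t2} ends in Section \ref{szero}.

\subsection{Earlier work and origin of the ideas}
The theorems above are due to De Filippis, Mingione \& Nowak \cite{DMN}; see \cite{DMN2,AB} for later developments. Our contribution is the proof. Tails and the nonlocal excess come from \cite{DKP,KMS1}. Higher differentiability is the theorem of Kuusi, Mingione \& Sire \cite{KMS}, with other proofs by commutators \cite{Sc,LS} and by complex interpolation \cite{ABES}. From Auscher, Bortz, Egert \& Saari \cite{ABES} we take the observation that a power of $|x-y|$ can be moved from one argument of the bilinear form to the other. We replace their use of \v{S}ne\u{\i}berg's theorem by a hole-filling argument in frequency, in the spirit of Widman \cite{Wi} and Gehring \cite{Ge}. A closely related integration against a truncated weight, over spatial scales, appears in \cite[Section 4]{DKMS}.

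Smoothing the Riesz kernel at its pole is the classical parametrix construction, used for $(-\Delta)^s$ by Silvestre \cite{Si}. Direct harmonic approximation by duality is known for local systems \cite{DLSV,BGIK}. Turning the tail into a bounded right-hand side is done in \cite{DKLN,DMN}. The iteration with affine maps follows Campanato \cite{Cam} and Caffarelli \cite{Caf}; for scalar nonlocal equations see \cite{Fa,FR,KNS}. The arguments of Sections \ref{sreg} and \ref{szero} are standard.

\section{Preliminaries}

\subsection{Notation and standard facts}
Constants $c$ may change from line to line. Unless stated otherwise they depend only on $\data$ and on the exponents fixed in the statement at hand. Balls without a specified centre are centred at the origin. For $0<t<1$ let
\[
[w]_{t;U}^2:=\iint_{U\times U}\frac{|\df w|^2}{|x-y|^{n+2t}}\,dx\,dy,\qquad [w]_t:=[w]_{t;\R^n}.
\]
For $w\in W^{t,2}(\R^n)$ we have, by \cite[Proposition 3.4 and Theorem 6.5]{DPV},
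\begin{equation}\label{sob}
[w]_t^2=c(n,t)\int_{\R^n}|\xi|^{2t}|\hat w|^2\,d\xi,\qquad \|w\|_{L^{2n/(n-2t)}}\le c\,[w]_t.
\end{equation}
Besides \eqref{sob}, we quote only Vitali's covering lemma, the fact that the Riesz kernel inverts $(-\Delta)^s$, and Campanato's characterization of $C^{1,\alpha}$. The last two are stated where they are used.

The functional $\sS(\cdot;x,r)$ is a norm, and $\sS(\xi;x,r)\le c|\xi|$ for constants $\xi\in\R^N$. Hence
\begin{equation}\label{min}
\sE(x,r)\le c\,\sS(u-\xi;x,r)\qquad\text{for all }\xi\in\R^N.
\end{equation}
Let $B_\rho(x')\subset B_r(x)$ and $|x-x'|\le r/2$. Splitting the tail at $\partial B_r(x)$ gives the first of the following inequalities, and the second follows from it and \eqref{min}:
\begin{equation}\label{scale}
\begin{cases}
\ \sS(w;x',\rho)\le c(r/\rho)^n\,\sS(w;x,r),\\
\ \sE(x',\rho)+|(u)_{x',\rho}-(u)_{x,r}|\le c(r/\rho)^n\,\sE(x,r).
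\end{cases}
\end{equation}
Finally, from the definition of $\sF$ and the embedding of $\mathcal M^d$ in $L^\chi$ on balls, valid for $d>\chi$,
\begin{equation}\label{Fint}
\sF(x,r)\le c\int_r^{2r}\sF(x,\lambda)\frac{d\lambda}\lambda,\qquad
\sF(x,r)\le cr^{\nu}\|f\|_{\mathcal M^{n/(2s-\nu)}(B_r(x))}\quad(0<\nu<2s).
\end{equation}

\subsection{The linear setting}
For a bounded measurable matrix field $A$ on $\R^{2n}$ let
\[
\cE_A(w,\varphi):=\iint_{\R^{2n}}\langle A\,\df w,\df\varphi\rangle\,d\mu.
\]
We call $A$ \emph{admissible} if $A(x,y)=A(y,x)$, $|A|\le\Lambda$ and $\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$ for all $\xi$. A \emph{test map} is a $\varphi\in W^{s,2}(\R^n;\R^N)$ with compact support in $B_1$. We shall consider maps satisfying
\begin{equation}\label{lin}
w\in W^{s,2}(B_1)\cap L^1_{2s},\qquad |\cE_A(w,\varphi)|\le K[\varphi]_s\quad\text{for all test maps }\varphi.
\end{equation}
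These arise from $u$ as follows. For $B_r(x)\Subset\Omega$ and $\xi\in\R^N$ put
\begin{equation}\label{blow}
w(y):=u(x+ry)-\xi,\qquad A(y,z):=a(x+ry,x+rz,u(x+ry),u(x+rz)).
\end{equation}
Then $A$ is admissible and $\cE_A(w,\varphi)=r^{2s}\int\langle f(x+ry),\varphi(y)\rangle\,dy$ for test maps. By \eqref{assf} and \eqref{sob}, condition \eqref{lin} holds with $K=c\,\sF(x,r)$.

Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Until the end of Section \ref{skey}, $A$ is admissible, $w$ satisfies \eqref{lin}, and
\[
v:=\eta w\in W^{s,2}(\R^n),\qquad \sS:=\sS(w;0,1).
\]

\subsection{A Caccioppoli inequality}

\begin{lemma}\label{cacc}
We have $[v]_s\le c(\sS+K)$. Moreover, for all $\varphi\in W^{s,2}(\R^n;\R^N)$,
\begin{equation}\label{comm}
|\cE_A(v,\varphi)-\cE_A(w,\eta\varphi)|\le c\,\sS\|\varphi\|_{L^2}
+c\iint_{B_1\times B_1}|x-y|\big(|w(y)||\df\varphi|+|\df w||\varphi(y)|\big)\,d\mu.
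\end{equation}
\end{lemma}

\begin{proof}
Expanding the products gives
\[
\cE_A(v,\varphi)-\cE_A(w,\eta\varphi)=\iint_{\R^{2n}}\df\eta\,\big[\langle Aw(y),\varphi(x)\rangle-\langle Aw(x),\varphi(y)\rangle\big]\,d\mu.
\]
Outside $B_1\times B_1$ the integrand vanishes unless one variable lies in $B_{3/4}$ and the other outside $B_1$. That part of the integral is thus at most $c\,\sS\|\varphi\|_{L^2}$. On $B_1\times B_1$ we use $|\df\eta|\le c|x-y|$ and write the bracket as $\langle Aw(y),\df\varphi\rangle-\langle A\,\df w,\varphi(y)\rangle$. This proves \eqref{comm}.

Now take $\varphi=v$. Since $\eta(y)\df w=\df v-w(x)\df\eta$, we have
\[
|\df w||v(y)|\le|w(y)|\big(|\df v|+c|x-y||w(x)|\big).
\]
As $\int_{B_2}|z|^{2-n-2s}dz<\infty$, the Cauchy--Schwarz inequality bounds the right-hand side of \eqref{comm} by $c\,\sS([v]_s+\sS)$. Also $|\cE_A(w,\eta v)|\le K[\eta v]_s\le cK([v]_s+\sS)$. Therefore
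\[
\Lambda^{-1}[v]_s^2\le\cE_A(v,v)\le c(\sS+K)([v]_s+\sS),
\]
and Young's inequality concludes the proof.
\end{proof}

\section{Higher differentiability}

\begin{proposition}\label{high}
There is $\gamma=\gamma(\data)\in(0,1-s)$ such that $u\in W^{s+\gamma/2,2}_{\loc}(\Omega)$.
\end{proposition}

\begin{proof}
Take $w$ and $A$ as in \eqref{blow}, so that $\cE_A(w,\varphi)=\int\langle\tilde f,\varphi\rangle\,dx$ for test maps, with $\tilde f\in L^\chi$. It suffices to show that $v\in W^{s+\gamma/2,2}(\R^n)$.

Fix $\theta=\theta(\data)\in(0,\min\{s,1-s\})$ so small that $\chi\ge2n/(n+2s-2\theta)$. By \eqref{sob} we have $|\cE_A(w,\eta\varphi)|\le c\|\tilde f\|_{L^\chi}[\varphi]_{s-\theta}$. Since $s+\theta<1$, the Cauchy--Schwarz inequality bounds the integral in \eqref{comm} by $c\,\sS[\varphi]_{s-\theta}+c[w]_{s;B_1}\|\varphi\|_{L^2}$. So there is a finite $K_1$ with
\begin{equation}\label{better}
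|\cE_A(v,\varphi)|\le K_1\big([\varphi]_{s-\theta}+\|\varphi\|_{L^2}\big)\qquad\text{for all }\varphi\in W^{s,2}(\R^n;\R^N).
\end{equation}

For $M\ge1$ write $v=v^-+v^+$, where $\widehat{v^+}=\hat v\,\mathbf 1_{\{|\xi|>M\}}$. Both parts are real, and $\|v^+\|_{L^2}\le c[v^+]_{s-\theta}$. We use \eqref{better} with $\varphi=v^+$. In the cross term we move a factor $|x-y|^{\theta}$ from one argument to the other before applying the Cauchy--Schwarz inequality. This gives
\begin{align*}
\Lambda^{-1}[v^+]_s^2&\le\cE_A(v,v^+)-\cE_A(v^-,v^+)\le c\big(K_1+[v^-]_{s+\theta}\big)[v^+]_{s-\theta}\\
&\le cM^{-2\theta}\big(K_1^2+[v^-]_{s+\theta}^2\big)+cM^{2\theta}[v^+]_{s-\theta}^2.
\end{align*}
In terms of the finite measure $dm:=|\xi|^{2s}|\hat v|^2d\xi$, this reads
\begin{equation}\label{hole}
m(\{|\xi|>M\})\le c_*K_1^2M^{-2\theta}+c_*\int_{\R^n}\min\Big\{\frac{|\xi|}M,\frac M{|\xi|}\Big\}^{2\theta}dm,
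\end{equation}
with $c_*=c_*(\data)\ge1$.

Let $0<\gamma\le\theta$, $T>1$, and $J_T:=\int\min\{|\xi|,T\}^\gamma\,dm<\infty$. Direct integration, treating $|\xi|\le T$ and $|\xi|>T$ separately, shows that
\[
\int_0^T\min\Big\{\frac{|\xi|}M,\frac M{|\xi|}\Big\}^{2\theta}M^{\gamma-1}\,dM\le\frac2\theta\min\{|\xi|,T\}^\gamma.
\]
Multiply \eqref{hole} by $\gamma M^{\gamma-1}$ and integrate over $1<M<T$. Fubini's theorem yields
\[
J_T-m(\R^n)\le c_*K_1^2+\frac{2c_*\gamma}{\theta}J_T.
\]
Choose $\gamma:=\theta/(4c_*)$, absorb the last term and let $T\to\infty$. We obtain $\int|\xi|^{2s+\gamma}|\hat v|^2d\xi<\infty$.
\end{proof}

\section{Linear systems with almost constant coefficients}\label{skey}

\begin{proposition}[Approximation by polynomials]\label{key}
Let $0<\nu<2s$, $\nu\ne1$. There is $c_0=c_0(\data,\nu)$, and for each $\tau\in(0,1/8)$ there is $\kappa=\kappa(\data,\nu,\tau)>0$, with the following property. Suppose that \eqref{lin} holds and that
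\begin{equation}\label{close}
\int_{B_1}\int_{\R^n}\frac{|A(x,y)-A_0|}{(1+|y|)^{n+2s}}\,dy\,dx\le\kappa
\end{equation}
for a constant admissible matrix $A_0$. Then there is a map $p$, constant if $\nu<1$ and affine if $\nu>1$, such that $|Dp|\le c_0\sS$ and
\[
\sS(w-p;0,\tau)\le c_0\tau^\nu\,\sS+c_0\tau^{-n}K.
\]
\end{proposition}

\begin{proof}
Let $l\in\{0,1\}$ be the integer part of $\nu$. The constants $c$ below do not depend on $\tau$ or $\kappa$.

\emph{Step 1: The truncated Riesz kernel.} Put
\[
L\varphi(x):=\int_{\R^n}\frac{2\varphi(x)-\varphi(x+z)-\varphi(x-z)}{|z|^{n+2s}}\,dz,
\]
so that $\cE_{A_0}(v,\varphi)=\int\langle A_0v,L\varphi\rangle\,dx$ for $\varphi\in C_c^\infty$. The operator $L$ is a multiple of $(-\Delta)^s$. Hence a multiple $\Phi$ of $|x|^{2s-n}$ satisfies $L(\Phi*\psi)=\psi$ for all $\psi\in C_c^\infty$; see \cite[Chapter V, \S1]{St}. Let $k:=\zeta\Phi$, where $\zeta\in C_c^\infty(B_{1/8})$ is radial and equals $1$ near the origin. The function $\Phi-k$ is smooth, even, and bounded with all its derivatives. The same is then true of $P:=L(\Phi-k)$, and
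\begin{equation}\label{param}
L(k*\psi)=\psi-P*\psi\qquad\text{for all }\psi\in C_c^\infty.
\end{equation}
We also have
\begin{equation}\label{kmod}
\|D^lk(\cdot+z)-D^lk\|_{L^1}\le c|z|^{\nu-l}.
\end{equation}
Indeed, $|D^jk(x)|\le c|x|^{2s-n-j}$ for $j\le2$. In particular $D^lk\in L^1$, which settles the case $|z|\ge1$. If $|z|<1$, the region $|x|\le2|z|$ contributes at most $c|z|^{2s-l}$. By the mean value theorem, the rest contributes at most
\[
c|z|\int_{2|z|<|x|<2}|x|^{2s-n-l-1}dx\le c|z|^{\nu-l}\int_{B_2}|x|^{2s-\nu-n}dx.
\]

\emph{Step 2: The comparison map.} Since $w=v$ on $B_{1/2}$ and $A(x,y)=A(y,x)$, for $\varphi\in C_c^\infty(B_{1/4})$ we have
\[
\cE_A(v,\varphi)=\cE_A(w,\varphi)+\int\langle g,\varphi\rangle\,dx,\qquad
g(x):=2\cdot\mathbf 1_{B_{1/4}}(x)\int_{\R^n}\frac{A(x,y)(w-v)(y)}{|x-y|^{n+2s}}\,dy,
\]
and $\|g\|_{L^\infty}\le c\,\sS$. Define
\[
h:=P*v+A_0^{-1}\,k*g.
\]
By $\|v\|_{L^1}\le c\,\sS$ and \eqref{kmod},
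\begin{equation}\label{hreg}
\|h\|_{C^{l,\nu-l}(\R^n)}\le c\,\sS.
\end{equation}
Let $\psi\in C_c^\infty(B_{1/8};\R^N)$ with $\|\psi\|_{L^2}=1$, and set $\varphi:=k*\psi\in C_c^\infty(B_{1/4};\R^N)$. As $P$ and $k$ are even, \eqref{param} gives the identity
\begin{equation}\label{dual}
\int\langle A_0(v-h),\psi\rangle\,dx=\cE_{A_0}(v,\varphi)-\int\langle g,\varphi\rangle\,dx=\cE_A(w,\varphi)+\cE_{A_0-A}(v,\varphi).
\end{equation}

\emph{Step 3: The error.} Fix $b:=(s+\min\{1,2s\})/2>s$. Young's convolution inequality and \eqref{kmod}, with $b$ in place of $\nu$, give
\[
\|\varphi(\cdot+z)-\varphi\|_{L^2}\le c\min\{|z|^b,1\}.
\]
Thus $[\varphi]_s\le c$, and $\|\varphi\|_{L^{2n/(n-2s)}}\le c$ by \eqref{sob}. Let $G(x)$ be the inner integral in \eqref{close}. It is bounded by $c$, so $\|G\|_{L^{n/(2s)}(B_1)}\le c\kappa^{2s/n}$.

Let $\eps\in(0,1)$. If $x\in B_{1/4}$ and $|x-y|\ge\eps$, then $1+|y|\le3|x-y|/\eps$. We split the next integral at $|x-y|=\eps$. On the far part we use $|\df\varphi|^2\le2|\varphi(x)|^2+2|\varphi(y)|^2$, symmetry in $x,y$, and then H\"older's inequality:
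\begin{align*}
\iint_{\R^{2n}}|A-A_0|^2|\df\varphi|^2\,d\mu&\le c\int_{B_\eps}|z|^{2b-n-2s}dz+c\eps^{-n-2s}\int_{B_{1/4}}|\varphi|^2G\,dx\\
&\le c\big(\eps^{2(b-s)}+\eps^{-n-2s}\kappa^{2s/n}\big).
\end{align*}
Choose first $\eps$ and then $\kappa$ so that the last bracket is at most $\tau^{2(n+\nu)}$. By the Cauchy--Schwarz inequality and Lemma \ref{cacc}, the right-hand side of \eqref{dual} is at most $cK+c\tau^{n+\nu}(\sS+K)$. Taking the supremum over $\psi$ gives
\begin{equation}\label{err}
\|w-h\|_{L^2(B_{1/8})}\le c\tau^{n+\nu}\sS+cK.
\end{equation}

\emph{Step 4: Conclusion.} Let $p$ be the Taylor polynomial of $h$ of degree $l$ at the origin. By \eqref{hreg} we have $|Dp|\le c\,\sS$, and $|h(y)-p(y)|\le c\,\sS|y|^\nu$ on all of $\R^n$. As $\nu<2s$, this gives $\sS(h-p;0,\tau)\le c\tau^\nu\sS$. Splitting the tail at $\partial B_{1/8}$ and using $|h|\le c\,\sS$, we also find
\[
\sS(w-h;0,\tau)\le c\tau^{-n}\|w-h\|_{L^2(B_{1/8})}+c\tau^{2s}\sS.
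\]
Insert \eqref{err} and add the two estimates.
\end{proof}

\section{Linearization and flatness improvement}

\begin{proposition}\label{flat}
Let $0<\beta<\min\{1,2s\}$. There are $\tau\in(0,1/8)$, $\delta\in(0,1)$, $R\ge2$ and $c_1\ge1$ depending on $\data,\beta$, and $\eb\in(0,1)$ depending also on $\omega$, such that \eqref{small} implies, for all $r\le\rho$, that $\sE(x,r)\le1$ and
\begin{equation}\label{decay}
\sE(x,\tau r)\le\tfrac12\tau^\beta\,\sE(x,r)+c_1\sF(x,r).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu:=(\beta+\min\{1,2s\})/2$. Given $r\le\rho$, take $w$ and $A$ as in \eqref{blow} with $\xi=(u)_{x,r}$. Then $\sS(w;0,1)=\sE(x,r)$ and $K=c\,\sF(x,r)$. If \eqref{close} holds, Proposition \ref{key} and \eqref{min} give
\[
\sE(x,\tau r)\le c\tau^\nu\sE(x,r)+c\tau^{-n}\sF(x,r).
\]
Fix $\tau$ with $c\tau^\nu\le\tau^\beta/2$. This determines $\kappa$ and $c_1$, and shows that \eqref{close} implies \eqref{decay}.

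To check \eqref{close}, let $A_0$ be the average of $a(\cdot,\cdot,\xi,\xi)$ on $B_{Rr}(x)\times B_{Rr}(x)$. It is admissible, and
\[
|A(y,z)-A_0|\le\Lambda\omega(|w(y)|+|w(z)|)+|a(x+ry,x+rz,\xi,\xi)-A_0|.
\]
Integrate this over $B_1\times\R^n$ against the finite measure $(1+|z|)^{-n-2s}dy\,dz$. Apply Jensen's inequality to the first term, and split the second at $|z|=R$. The left-hand side of \eqref{close} is then at most
\begin{equation}\label{osca}
c\,\omega(\sE(x,r))+cR^{2n}\delta+cR^{-2s}.
\end{equation}
Choose $R$, then $\delta$, then $\eps_0\in(0,1)$ so that this is at most $\kappa$ when $\sE(x,r)\le\eps_0$. Thus \eqref{decay} holds at every radius $r\le\rho$ with $\sE(x,r)\le\eps_0$.

If $2c_1\eb\le\eps_0$, induction gives $\sE(x,\tau^j\rho)\le2c_1\eb$ for all $j\ge0$. By \eqref{scale}, $\sE(x,r)\le c\tau^{-n}c_1\eb$ for all $r\le\rho$. This is at most $\eps_0$ once $\eb$ is small enough.
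\end{proof}

\section{Regular points}\label{sreg}

\begin{lemma}\label{dim}
With $\gamma$ as in Proposition \ref{high}, $\dim_{\mathcal H}(\Omega\setminus\Omega_0)\le n-2s-\gamma$. Moreover $\sE(x,r)\to0$ as $r\to0$ for every $x\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $t:=s+\gamma/2<1$. Countably many balls $B\Subset\Omega$ with $[u]_{t;B}<\infty$ cover $\Omega$. Fix one of them and $\eps>0$, and let $\Sigma:=\{x\in B:\limsup_{r\to0}\osc(x,r)>\eps\}$. Jensen's inequality gives $\osc(x,r)^2\le cr^{2t-n}[u]_{t;B_r(x)}^2$. So each $x\in\Sigma$ is the centre of arbitrarily small balls $B_r(x)\subset B$ with
\[
r^{n-2t}\le c\eps^{-2}[u]^2_{t;B_r(x)}.
\]
By Vitali's lemma, there are disjoint such balls, with radii $r_i$ as small as we like, whose fivefold enlargements cover $\Sigma$. Since $\sum r_i^{n-2t}\le c\eps^{-2}[u]_{t;B}^2$, we get $\mathcal H^{n-2t}(\Sigma)<\infty$. The set $\Omega\setminus\Omega_0$ is a countable union of such sets $\Sigma$, and the first claim follows.

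Now let $x\in\Omega_0$, and let $T(r)$ be the tail term in $\sE(x,r)$, so that $\sE(x,r)^2=\osc(x,r)^2+T(r)^2$. Splitting the integral at $\partial B_{2r}(x)$ gives
\[
T(r)\le4^{-s}T(2r)+c\osc(x,2r).
\]
For small $\rho$, the function $T$ is bounded on $[\rho/2,\rho]$ and hence, by iteration, on $(0,\rho]$. Then $\limsup_{r\to0}T\le4^{-s}\limsup_{r\to0}T<\infty$, so $T(r)\to0$.
\end{proof}

\section{Oscillations of $u$: Proof of Theorems \ref{t0}, \ref{t1} and \ref{t2}}\label{szero}

The numbers $\tau,\delta,R,\eb$ are those of Proposition \ref{flat}.

\begin{proof}[Proof of Theorem \ref{t2}]
Put $r_j:=\tau^jr/2$. The intervals $(r_j,2r_j)$ are disjoint, so \eqref{Fint} gives $\sum_j\sF(x,r_j)\le c\,\sI_0(x,r)$. Sum \eqref{decay} over finitely many $r_j$, absorb, and use \eqref{scale}. This yields
\[
\sum_{j\ge0}\sE(x,r_j)\le2\,\sE(x,r/2)+2c_1\sum_{j\ge0}\sF(x,r_j)\le c\,\sE(x,r)+c\,\sI_0(x,r).
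\]
By \eqref{scale}, $|(u)_{x,\lambda}-(u)_{x,r_j}|\le c\,\sE(x,r_j)$ for $r_{j+1}\le\lambda\le r_j$, and $|(u)_{x,r/2}-(u)_{x,r}|\le c\,\sE(x,r)$. Hence the averages converge, and the estimate follows by telescoping. The argument works for any $\beta$, with $c=c(\data,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{dim}, $\Omega_0\subset\Omega_u$ and the dimension bound holds. Let $x_0\in\Omega_u$, with $\rho$ as in the definition of $\Omega_u$. The function $\sE(\cdot,\rho)$ is continuous near $x_0$ by dominated convergence. So there is $\bar r\le\rho/8$ such that $\sE(x,\rho)<\eb$ and $B_{R\rho}(x)\Subset\Omega$ for all $x\in U:=B_{\bar r}(x_0)$. Thus $U\subset\Omega_u$, and $\Omega_u$ is open. Moreover \eqref{small} holds at every $x\in U$.

(i) Proposition \ref{flat} gives $\sE(x,r)\le1$ for $x\in U$ and $r\le\rho$.

(ii) Iterating \eqref{decay}, we get for $x\in U$, $r\le\rho$ and $j\ge0$
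\[
\sup_{\lambda\le\tau^jr}\sE(x,\lambda)\le2^{-j}+2c_1\sup_{\lambda\le r}\sF(x,\lambda).
\]
Taking $r$ small and then $j$ large shows that $\sE(\cdot,\lambda)\to0$ uniformly in $U$.

(iii) By \eqref{Fint}, part (ii) applies. The estimate of Theorem \ref{t2} then shows that the continuous maps $x\mapsto(u)_{x,r}$ converge uniformly in $U$.

(iv) Let $Q$ be the right-hand side of \eqref{holder} with $c=1$. For $x\in U$ and $r_j:=\tau^j\rho/2$, inequality \eqref{decay} gives
\[
r_{j+1}^{-\beta}\sE(x,r_{j+1})\le\tfrac12r_j^{-\beta}\sE(x,r_j)+cQ.
\]
By \eqref{scale} the initial term is at most $cQ$. Induction and \eqref{scale} give $\sE(x,r)\le cQr^\beta$ for all $r\le\rho/2$. Also $\sI_0(x,r)\le cQr^\beta$, so the estimate of Theorem \ref{t2} yields $|u(x)-(u)_{x,r}|\le cQr^\beta$. For $x,y\in U$ and $r:=|x-y|\le\rho/4$, \eqref{scale} gives $|(u)_{y,r}-(u)_{x,2r}|\le c\,\sE(x,2r)$. Together these bounds give $|u(x)-u(y)|\le cQr^\beta$, which is \eqref{holder}. The last assertion follows from \eqref{Fint}.
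\end{proof}

\begin{proof}[Proof of Theorem \ref{t0}]
A uniformly continuous $a$ is $(\delta,r_a)$-BMO for each $\delta>0$ and a suitable $r_a$. Also $\sF(x,r)\le r^{2s}\|f\|_{L^\infty}$. So parts (ii) and (iv) of Theorem \ref{t1} apply for every $\beta<\min\{1,2s\}$, and $\Omega_u=\Omega_0$ in each case.
\end{proof}

\section{Gradient oscillations: Proof of Theorem \ref{t3}}

Here $s>1/2$ and $0<\alpha<2s-1$. We first treat linear systems. In the next statement $u$ and $f$ are generic, and $\sF$, $\sI_1$ are defined from $f$ as before.

\begin{proposition}\label{dini}
Let $A$ be admissible and $f\in L^\chi(B_1)$. Let $u\in W^{s,2}(B_1)\cap L^1_{2s}$ satisfy $\cE_A(u,\varphi)=\int\langle f,\varphi\rangle\,dx$ for all test maps. Suppose that for each $x\in B_{1/2}$ there is a constant admissible matrix $A_x$ with
\[
|A-A_x|\le\varpi(r)\quad\text{on }B_r(x)\times B_r(x),\quad\text{for all }r>0,
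\]
where $\varpi$ is bounded, non-decreasing, and $\int_0^1\varpi(r)\,dr/r<\infty$. Suppose also that $I:=\sup_{B_{1/2}}\sI_1(\cdot,1/2)<\infty$. Then:
\begin{itemize}
\item[(i)] $\|Du\|_{L^\infty(B_{1/2})}\le c(\sS(u;0,1)+I)$, with $c=c(\data,\alpha,\varpi)$.
\item[(ii)] If $\sI_1(\cdot,r)\to0$ uniformly in $B_{1/2}$, then $u\in C^1(B_{1/2})$.
\item[(iii)] If $\varpi(r)\le Cr^\alpha$, and $\sF(x,r)\le Cr^{1+\alpha}$ for $x\in B_{1/2}$ and $r\le1/2$, then $u\in C^{1,\alpha}_{\loc}(B_{1/2})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Subtracting an affine map.} Put $W(r):=\int_1^\infty\varpi(2rt)t^{-2s}dt$. This function is non-decreasing, and $\int_0^1W(r)\,dr/r<\infty$ because $\int_0^{2t}\varpi(r)\,dr/r\le C(1+\log t)$ for $t\ge1$. If $\varpi(r)\le Cr^\alpha$, then $W(r)\le C'r^\alpha$, since $\alpha<2s-1$.

Fix $x\in B_{1/2}$ and $r\le1/4$, and set $A^r(y,z):=A(x+ry,x+rz)$. Then
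\begin{equation}\label{W}
\sup_{B_2\times B_2}|A^r-A_x|+\sup_{y\in B_1}\int_{|z|>1}\frac{|A^r(y,z)-A_x|}{|z|^{n+2s-1}}\,dz\le cW(r).
\end{equation}
In particular, the left-hand side of \eqref{close} for $A^r$ and $A_x$ is at most $cW(r)$.

For an affine map $\ell$, put $w(y):=r^{-1}(u-\ell)(x+ry)$ and $\tilde\ell(y):=(D\ell)y$. For test maps $\varphi$ the integral $\cE_{A_x}(\tilde\ell,\varphi)$ converges absolutely, since $2s>1$. It vanishes, because $\int(\varphi(y)-\varphi(y+z))\,dy=0$ for each $z$. Hence
\[
\cE_{A^r}(w,\varphi)=r^{2s-1}\int\langle f(x+ry),\varphi(y)\rangle\,dy+\cE_{A_x-A^r}(\tilde\ell,\varphi).
\]
Split the last integral into $B_2\times B_2$ and its complement. By \eqref{W}, it is at most $c|D\ell|W(r)([\varphi]_s+\|\varphi\|_{L^1})$. In view of \eqref{sob}, $w$ satisfies \eqref{lin} with
\[
K=c\big(|D\ell|W(r)+\sF(x,r)/r\big).
\]

\emph{Step 2: Iteration.} Take $\nu:=(1+\alpha+2s)/2$ in Proposition \ref{key}, and fix $\tau$ with $c_0\tau^{\nu-1}\le\tau^\alpha/2$. Let $r_j:=\tau^jr_*$, where $r_*\le1/4$ is so small that \eqref{close} holds at all radii $r\le r_*$. Set $\ell_0:=0$. Given $\ell_j$, apply Proposition \ref{key} to the map $w$ of Step 1 with $\ell=\ell_j$ and $r=r_j$, and put $\ell_{j+1}:=\ell_j+r_j\,p((\cdot-x)/r_j)$. With
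\[
e_j:=\sS(u-\ell_j;x,r_j)/r_j,\qquad d_j:=|D\ell_j|W(r_j)+\sF(x,r_j)/r_j,
\]
we obtain
\begin{equation}\label{rec}
e_{j+1}\le\tfrac12\tau^\alpha e_j+cd_j,\qquad |D\ell_{j+1}-D\ell_j|\le c_0e_j.
\end{equation}
By \eqref{Fint} and the monotonicity of $W$,
\begin{equation}\label{sums}
\sum_{j\ge J}\frac{\sF(x,r_j)}{r_j}\le c\,\sI_1(x,2r_J),\qquad \sum_{j\ge J}W(r_j)\le c\int_0^{2r_J}W(r)\frac{dr}r.
\end{equation}
Let $T_J:=\sum_{j\le J}e_j$. Then $|D\ell_j|\le c_0T_J$ for $j\le J$, and summing \eqref{rec} gives
\[
T_J\le e_0+\Big(\frac12+c\int_0^{2r_*}W(r)\frac{dr}r\Big)T_J+cI.
\]
Reduce $r_*$, depending only on $\data,\alpha,\varpi$, so that the bracket is at most $3/4$. Using \eqref{scale} to bound $e_0$, we find, uniformly in $x\in B_{1/2}$,
\begin{equation}\label{bd}
\sum_{j\ge0}e_j+\sup_j|D\ell_j|\le c(\sS(u;0,1)+I).
\end{equation}

\emph{Step 3: Conclusion.} Let $u_j$ be a standard mollification of $u$ at scale $r_j$. Then $u_j\to u$ in $L^2(B_{1/2})$. Mollifying $u-\ell_j$ shows that $|Du_j(x)-D\ell_j|\le ce_j$. So \eqref{bd} proves (i), and \eqref{rec} gives
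\[
|Du_{j+1}(x)-Du_j(x)|\le c(e_j+e_{j+1}).
\]
In case (ii), the series $\sum d_j$ converges uniformly in $x$, by \eqref{sums} and \eqref{bd}. So does $\sum e_j$, since $e_j\le2^{-j}e_0+c\sum_{i<j}2^{i-j}d_i$. Thus the continuous maps $Du_j$ converge uniformly in $B_{1/2}$, which proves (ii).

In case (iii) we have $d_j\le Cr_j^\alpha$, and \eqref{rec} yields $e_j\le Cr_j^\alpha$, with constants independent of $x$ and $j$. Therefore
\[
\inf_{\ell\text{ affine}}(|u-\ell|^2)_{x,r}^{1/2}\le Cr^{1+\alpha}\qquad\text{for all }x\in B_{1/2},\ r\le r_*.
\]
By Campanato's theorem \cite{Cam}, this condition implies $u\in C^{1,\alpha}_{\loc}(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{assx}, $a$ is $(\delta,r_a)$-BMO for each $\delta>0$ and a suitable $r_a$. By \eqref{Fint}, $\sF(x,r)\le cr\,\sI_1(x,2r)\le Cr$ for $x\in\Omega$ and $r\le1$. So Theorem \ref{t1}(iv) applies with $\beta=1/2$, and $u\in C^{0,1/2}_{\loc}(\Omega_u)$.

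Let $B_\rho(x_0)\Subset\Omega_u$ with $\rho\le1$. Put $A(y,z):=a(y,z,u(y),u(z))$ and $A_x:=a(x,x,u(x),u(x))$. For $x\in B_{\rho/2}(x_0)$ and $r\le\rho/2$, \eqref{ass} and \eqref{assx} give
\[
|A-A_x|\le\Lambda\omega_\star(r)+Cr^{\alpha/2}\qquad\text{on }B_r(x)\times B_r(x).
\]
For larger $r$ we use $|A-A_x|\le2\Lambda$. After rescaling $B_\rho(x_0)$ to $B_1$, Proposition \ref{dini} applies with $\varpi(r)=C\min\{\omega_\star(r)+r^{\alpha/2},1\}$. This proves (i) and (ii).

Now that $u$ is locally Lipschitz in $\Omega_u$, we may replace $r^{\alpha/2}$ by $r^\alpha$. In case (iii) this gives $\varpi(r)\le Cr^\alpha$, while $\sF(x,r)\le Cr^{1+\alpha}$ by \eqref{Fint}. Proposition \ref{dini}(iii) completes the proof.
\end{proof}

\begin{remark}[Everywhere regularity for linear systems]
If $a$ does not depend on $(v,w)$, the first term in \eqref{osca} is absent. Then \eqref{decay} holds with no smallness assumption on $\sE$ or $\sF$, and the arguments of Section \ref{szero} apply at every point of $\Omega$. Likewise, under the assumptions of Theorem \ref{t3}, Proposition \ref{dini} applies directly to every ball $B_\rho(x_0)\Subset\Omega$ with $\rho\le1$. This recovers the interior regularity theory for linear systems in \cite{DMN}.
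\end{remark}

\end{document}
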